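# Chimera states in pulse coupled neural networks: the sharp dilution threshold and noise of any amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Olmi and Torcini indicate that two identical populations of excitatory leaky integrate-and-fire neurons keep different levels of partial synchronization when up to 80% of the links are removed, and under reset noise of up to 8% of the threshold-reset distance. For the same model we prove that, for suitable parameters, such generalized chimeras exist at every noise amplitude between 0 and 100%. With the single-neuron parameters of the simulations, they exist at an amplitude close to 20%. We also find how far the network can be diluted. On Erdős–Rényi graphs with $N$ neurons per population and self-coupling $g_s$, the critical mean degree is asymptotic to $g_s\sqrt{2\ln N/\ln\ln N}$, so the admissible fraction of broken links tends to 100%. Above this degree the chimera lasts at least a time $e^{c\sqrt N}$. Below it, the activity runs away after a time $O(\ln N)$ from every initial state.

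## 1 Introduction

Two identical and symmetrically coupled populations of oscillators can settle into a *chimera state*, in which one is more synchronized than the other [1]. For leaky integrate-and-fire (LIF) neurons this was observed numerically in [2]. The states found there include a generalized chimera, called PS1-PS2. In it both populations are partially synchronized [3], and their fields oscillate with one frequency but different amplitudes. Broken symmetry has since been analysed for fully coupled quadratic integrate-and-fire neurons [4, 5], through low-dimensional reductions that do not apply to LIF neurons.

Robustness to disorder has been studied mainly by numerical methods. Chimeras of phase oscillators are sensitive to the removal of links [6]. Olmi and Torcini [7] found that PS1-PS2 states survive up to about 80% dilution and 8% noise. The rigorous literature contains finite-time mean-field limits for sparse integrate-and-fire networks [8, 9] and a Hopf bifurcation theorem for one population of stochastic spiking neurons [10]. It also contains long-time results near stationary states on random graphs, for Kuramoto oscillators [11] and Hawkes processes [12]. We know of no proof that the LIF model of [7] has a stable chimera, even without dilution.

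In this paper we give such a proof, for the finite, diluted and noisy network itself. The chimeras we construct lie near the onset of collective oscillations. Their amplitude is small but independent of the size and degree of the network, and the two order parameters differ by a factor close to $\sqrt3$.

The model and the theorem are stated in Sect. 2. Section 3 gives three conditions under which the fully coupled equations have a chimera that withstands persistent perturbations. Section 4 shows that dilution and finite size are such perturbations above a critical degree, and that the activity diverges below it. The three conditions are verified in Sect. 5, and Sect. 6 discusses the scope of the result. The Appendix evaluates the closed formulas needed for the neuron parameters of [7].

## 2 The model

The potential of neuron $j=1,\dots,N$ in population $k=0,1$ obeys

$$\dot x_j^{(k)}=a-x_j^{(k)}+I_j^{(k)},\qquad I_j^{(k)}=g_sE_j^{(k)}+g_c\overline E^{(1-k)},\tag{1}$$

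where $a>1$, $g_s,g_c>0$, and $\overline E^{(k)}$ is the average of the $E_j^{(k)}$. At $x=1$ the neuron fires and is reset to an independent value $\xi$, uniform on $[-\Delta,\Delta]$, with $0<\Delta<1$. If $M_i^{(k)}(t)$ counts the spikes of neuron $i$ in $(0,t]$, then

$$E_j^{(k)}=E_{j,\rm free}^{(k)}+\sum_iW^{(k)}_{ji}\;p*dM_i^{(k)},\qquad p(t)=\alpha^2te^{-\alpha t}\mathbf 1_{t\ge0}.\tag{2}$$

Here $KW^{(k)}$ is the adjacency matrix of an undirected Erdős–Rényi graph with link probability $K/N$, so the fraction of broken links is $d=1-K/N$. The free fields are the nonnegative contributions of pulses received before time 0. Initial potentials lie in $[-\Delta,1)$. No interspike interval exceeds $T_m=\ln\frac{a+\Delta}{a-1}$.

We parametrize the model by its asynchronous state. For $u>0$ and $\kappa_s+\kappa_c<1$, put

$$\tau=\ln\Big(1+\frac{1-\xi}{u}\Big),\quad \nu=\frac1{\mathbb E\tau},\quad g_{s,c}=\frac{u\,\kappa_{s,c}}{\nu},\quad a=1+u(1-\kappa_s-\kappa_c).$$

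In that state the total drive is $1+u$, the firing rate is $\nu$, and the interspike interval $\tau$ ranges over an interval $[\tau_-,\tau_+]$.

A neuron that last fired a time $s$ ago is given the phase $\theta=\Theta(s)=2\pi\nu\int_0^s\mathbb P(\tau>s')\,ds'$. This is the usual rescaled time since the last spike, adjusted so that phases are uniform in the noisy asynchronous state. The order parameter is $r^{(k)}=|N^{-1}\sum_je^{i\theta_j^{(k)}}|$. We write $\bar r^{(k)}(t)$ for its average over $[t,t+2\pi/\Omega]$, with $\Omega$ as in the theorem.

A *reference state* consists of a law for the potentials and a free field, for each population. An initial state is *$\eta$-close* to it if the empirical distribution functions of the potentials and all the free fields are uniformly within $\eta$ of the reference ones. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, over graphs and resets. Set

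$$K_c(N)=g_s\sqrt{\frac{2\ln N}{\ln\ln N}} .$$

**Theorem.** *Consider either of the following cases.*

- *(A) Any prescribed $\Delta\in(0,1)$, with suitable $a>1$ and $\alpha>0$.*
- *(B) $a=1.3$ and $\alpha=9$, with suitable $\Delta\in(0.197,0.199)$ and $g_s\in(0.218,0.220)$.*

*There is a family of parameter values with $g_s>g_c>0$, and of reference states, indexed by small $\varepsilon>0$, with the following properties. Fix $\varepsilon$ and $\vartheta\in(0,1)$. Then there are $\eta,c,C>0$ such that:*

*(i) If $(1+\vartheta)K_c\le K\le N$ and the initial state is $\eta$-close to the reference state, then w.h.p., for all $T_m\le t\le e^{c\sqrt N}$,*

$$\begin{aligned}\overline E^{(0)}&=\nu+\sqrt3\,\varepsilon A\cos\phi(t)+O(\varepsilon^2),&\qquad \bar r^{(0)}&=\sqrt3\,\varepsilon\chi+O(\varepsilon^2),\\ \overline E^{(1)}&=\nu+\varepsilon A\cos(\phi(t)+\psi)+O(\varepsilon^2),&\bar r^{(1)}&=\varepsilon\chi+O(\varepsilon^2),\end{aligned}\tag{3}$$

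*where $\dot\phi=\Omega+O(\varepsilon^2)$. The constants $A,\chi,\Omega>0$, the lag $\psi$ and the implied constants do not depend on $\varepsilon,N,K,t$. If $K\ge(1+\vartheta)K_c/(1-\Delta)$, in particular for any fixed $d<1$, then (3) holds up to time $e^{cN}$.*

*(ii) If $1\le K\le(1-\vartheta)K_c$, then w.h.p., for every initial state, the mean number of spikes per neuron in each population exceeds $e^{ct}$ for all $t\ge C\ln N$.*

## 3 Fully Coupled Network: Broken Symmetry States

Let $M^{(k)}$ be the spike count per neuron of population $k$, continued to $t\le0$ by a prescribed history. Put $E^{(k)}=p*dM^{(k)}$ and $I^{(k)}=g_sE^{(k)}+g_cE^{(1-k)}$. We omit $k$ where possible. A neuron driven by $I$ and reset to $\xi$ at time $s$ has not fired again by time $t\ge s$ exactly when

$$\xi<X(t,s):=1-\int_s^te^{s'-s}\big(a-1+I(s')\big)\,ds'.\tag{4}$$

Let $P(t,s)=Q(X(t,s))$, where $Q$ is the distribution function of $\xi$, and define

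$$f(t)=\frac1\nu\Big(\int_{(-\infty,t]}P(t,s)\,dM(s)-1\Big),\qquad r_\infty(t)=\Big|\int_{(-\infty,t]}e^{i\Theta(t-s)}P(t,s)\,dM(s)\Big| .\tag{5}$$

Every neuron has exactly one last spike. The infinite fully coupled network is therefore described by $f=0$, which is Gerstner's population equation [13], and its order parameter is $r_\infty$. We will only assume that the residual $f$ is small. This lets us apply the results directly to the step functions $M$ of a finite network.

Introduce

$$y(t)=\frac1\nu\int_{(-\infty,t]}\alpha e^{-\alpha(t-s)}dM(s)-1,\qquad(1+\partial_t)\Big(1+\frac{\partial_t}\alpha\Big)v^{(k)}=\kappa_sy^{(k)}+\kappa_cy^{(1-k)},$$

with $v$ bounded in the past. Then $U=u(1+v)$ solves $\dot U+U=a-1+I$, so $X(t,s)=1+U(s)-e^{t-s}U(t)$. Since $dM/\nu=(1+y)\,ds+dy/\alpha$, integration by parts gives

$$f(t)=\int_{-\infty}^tP\,(1+y)\,ds+\frac1\alpha\Big(y(t)-\int_{-\infty}^t\partial_sP\;y\,ds\Big)-\frac1\nu .\tag{6}$$

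We expand about two uncoupled populations, with $\kappa_s=\kappa$ and $\kappa_c=0$. Define

$$L(\lambda)=\mathbb Ee^{-\lambda\tau},\quad S(\lambda)=\frac{1-L(\lambda)}\lambda,\quad h(\lambda)=\frac{\kappa}{(1+\lambda)(1+\lambda/\alpha)^2},\quad G_j(\lambda)=\binom{-\lambda-1}{j}S(\lambda+j).$$

The first variation of $\int P\,ds$ is $\mathbb E[e^{-\tau}v(t-\tau)-v(t)]$. Hence the linear part $\mathcal Ly$ of (6) is a convolution with symbol $(1+\lambda/\alpha)D(\lambda)$, where

$$D(\lambda)=S(\lambda)-h(\lambda)\big(1-L(\lambda+1)\big)=G_0(\lambda)+h(\lambda)G_1(\lambda).$$

This is the noisy version of the characteristic function of [14]. Our first condition is:

**(H1)** The only zeros of $D$ in $\mathrm{Re}\,\lambda\ge0$ are two simple zeros $\pm i\Omega$, with $\Omega>0$. They cross the imaginary axis with nonzero speed when one of the parameters $\kappa,\Delta$ is varied.

Put $h_m=h(im\Omega)$ and

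$$n_0=-\frac{2G_1(0)\,\mathrm{Re}\,h_1+2G_2(0)|h_1|^2}{D(0)},\qquad n_2=-\frac{G_1(2i\Omega)h_1+G_2(2i\Omega)h_1^2}{D(2i\Omega)},$$

$$\Gamma=G_1\big[(h_0+h_1)n_0+(\bar h_1+h_2)n_2\big]+G_2\big[2h_0h_1n_0+2\bar h_1h_2n_2+2|h_1|^2+h_1^2\big]+3G_3|h_1|^2h_1,\tag{7}$$

where the $G_j$ in (7) are taken at $i\Omega$. Finally let

$$q=\frac{\Gamma}{D'(i\Omega)},\qquad\lambda_c=\frac{S(i\Omega)}{\kappa D'(i\Omega)} .$$

The other two conditions are:

**(H2)** $q\lambda_c\ne0$, $\beta:=\arg q\in[48^\circ,56^\circ]$ and $\gamma:=\arg\lambda_c\in[-71^\circ,-67^\circ]$.

**(H3)** $|2\pi\nu-\Omega|\tau_+\le1$, $|2\pi-\Omega\tau_+|\le1$ and $\nu|h_1|\le1/4$.

The parameters of the theorem are obtained by shifting the crossing parameter of (H1) by $\mu\varepsilon^2$, and then setting $\kappa_c=\varepsilon^2$, $\kappa_s=\kappa-\varepsilon^2$. The constant $\mu$ is chosen below.

Amplitude equations for integrate-and-fire networks have been derived formally, for instance in [15]. We need one with an error bound that is uniform in time.

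**Lemma 1.** *Assume (H1). Suppose that $y=O(\varepsilon)$ and $f=O(\varepsilon^3)$ on $(-\infty,t_1]$. Then there are Lipschitz functions $\zeta_k(t)$, determined by the past of $y$, such that for $t\le t_1$ and $s\ge0$*

$$y^{(k)}(t-s)=2\,\mathrm{Re}\,\frac{\zeta_k(t)e^{-i\Omega s}}{1+i\Omega/\alpha}+O\big(\varepsilon^2(1+s)\big),\tag{8}$$

$$\dot\zeta_k=i\Omega\zeta_k+\varepsilon^2(\lambda_s\zeta_k+\lambda_c\zeta_{1-k})-q|\zeta_k|^2\zeta_k+\frac{f^{(k)}}{D'(i\Omega)}+O(\varepsilon^4).\tag{9}$$

*The implied constants do not depend on $t_1$. Any value of $\mathrm{Re}\,\lambda_s$ is attained by a choice of $\mu$.*

*Proof.* **Linear splitting.** The density of $\tau$ has compact support and bounded variation. So for small $c_0>0$, the symbol $\hat{\mathcal L}$ is analytic in $\mathrm{Re}\,\lambda\ge-2c_0$, equals $1/\alpha+O(1/|\lambda|)$ there, and vanishes there only at $\pm i\Omega$. Let $\varrho$ be the residue of $1/\hat{\mathcal L}$ at $i\Omega$, and put

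$$\hat\Pi=\frac{\varrho\hat{\mathcal L}}{\lambda-i\Omega},\qquad\hat{\mathcal K}=\frac1{\hat{\mathcal L}}-\frac\varrho{\lambda-i\Omega}-\frac{\bar\varrho}{\lambda+i\Omega}.$$

Both $\hat\Pi$ and $\hat{\mathcal K}-\alpha$ are analytic and $O(1/(1+|\lambda|))$ in that half-plane. By the Paley–Wiener theorem they are Laplace transforms of causal kernels integrable against $e^{c_0t}$. With $z=\Pi*y$ and $F=\mathcal Ly$, every bounded $y$ therefore satisfies

$$y=z+\bar z+\mathcal K*F,\qquad\dot z=i\Omega z+\varrho F.\tag{10}$$

**The nonlinear part.** Let $\mathcal N[y]$ be the nonlinear part of (6), and let $\|y\|_t=\sup_{s\ge0}e^{-c_0s}|y(t-s)|$. For small $y$ we have $\partial_sX\ge u/2$. Thus the three functions

$$P,\qquad \mathbf 1_{|X|<\Delta},\qquad \partial_sP=(2\Delta)^{-1}\partial_sX\,\mathbf 1_{|X|<\Delta}$$

are supported in a window of bounded length. In $L^1(ds)$ they are Lipschitz functions of $v$ in the $C^1$ norm on that window, and this norm is at most $C\|y\|_t$. The same follows for the derivative of $\int P\,ds$ with respect to $v$. Consequently

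$$|\mathcal N[y](t)-\mathcal N[\tilde y](t)|\le C\varepsilon\|y-\tilde y\|_t\qquad\text{if }y,\tilde y=O(\varepsilon).\tag{11}$$

In the same norm, the shift of parameters changes the linear part by $O(\varepsilon^2)$.

We can also write $\nu f=M(t)-\mathbb EM(s_\xi)-1$, where $X(t,s_\xi)=\xi$. By the implicit function theorem, on trigonometric polynomials of bounded degree $f$ is smooth in the coefficients and the parameters.

**Iteration.** First, $F=O(\varepsilon^2)$, and (10) gives $y(t-s)=2\mathrm{Re}(z(t)e^{-i\Omega s})+O(\varepsilon^2(1+s))$. By (11) and smoothness, $F=F_2(z)+O(\varepsilon^3)$ for a real quadratic form $F_2$.

Now insert this in (10). The function $s\mapsto F_2(ze^{-i\Omega s})$ has only the harmonics $0,\pm2$, so no secular term appears. Hence $y(t-s)$ equals a trigonometric polynomial in $\Omega s$, with coefficients linear and quadratic in $z(t),\bar z(t)$, up to $O(\varepsilon^3(1+s^2))$. A second use of (11) gives

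$$F^{(k)}=F_2(z_k)+F_3(z_k)+\varepsilon^2F_1(z_k,z_{1-k})+f^{(k)}+O(\varepsilon^4),$$

with $F_3$ cubic and $F_1$ real-linear. The usual near-identity polynomial change of variables removes all nonresonant monomials from the equation for $z$. After multiplication by $1+i\Omega/\alpha$ we obtain (8) and (9), with coefficients still to be identified.

**The coefficients.** Consider smooth $2\pi/\Omega$-periodic rates $dM=\nu(1+n)\,dt$, and use the time $\sigma(t)=t+\ln(1+v(t))$. For $s\le t$, condition (4) reads $\sigma(s)\le\sigma(t)<s+\ln(e^\tau+v(s))$. Integrating $e^{-\lambda\sigma}$ over this interval gives, for $\lambda\in i\Omega\mathbb Z$, the exact identity between period averages

$$\big\langle(\nu^{-1}+f)e^{-\lambda\sigma}\big\rangle_\sigma=\Big\langle(1+n)e^{-\lambda s}\,\mathbb E\!\int_1^{e^\tau}\!\!(x+v)^{-\lambda-1}dx\Big\rangle_s=\Big\langle(1+n)e^{-\lambda s}\sum_{j\ge0}G_j(\lambda)v^j\Big\rangle_s .\tag{12}$$

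Take $A_k=O(\varepsilon)$ and

$$n^{(k)}=n_0|A_k|^2+2\,\mathrm{Re}\big(A_ke^{i\Omega t}+n_2A_k^2e^{2i\Omega t}\big).\tag{13}$$

The values $n_0,n_2$ cancel the second-order terms of (12), so $f=O(\varepsilon^3)$. Its Fourier coefficients in $\sigma$ and in $t$ then agree up to $O(\varepsilon^4)$. By (12), the first one is

$$D_\varepsilon(i\Omega)A_k-\frac{\varepsilon^2}\kappa S(i\Omega)A_{1-k}+\Gamma|A_k|^2A_k+O(\varepsilon^4),$$

where $D_\varepsilon$ is $D$ at the shifted parameters, with $\kappa_s$ in place of $\kappa$.

For this choice $\zeta_k=A_ke^{i\Omega t}+O(\varepsilon^2)$ is periodic, so the first harmonic of $\dot\zeta_k-i\Omega\zeta_k$ vanishes. Comparison with (9) gives the stated $q$ and $\lambda_c$. It also gives $\lambda_s=-\lambda_c+\mu\lambda'$, where $\lambda'$ is the derivative of the zero $i\Omega$ with respect to the crossing parameter. By (H1), $\mathrm{Re}\,\lambda'\neq0$. ∎

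With $\zeta_k=\varepsilon e^{i\Omega t}Z_k$ and slow time $\varepsilon^2t$, the leading part of (9) is

$$Z_k'=\lambda_sZ_k+\lambda_cZ_{1-k}-q|Z_k|^2Z_k.\tag{14}$$

Pairs of Stuart–Landau oscillators such as (14) are known to have asymmetric locked states [16, 17]. We check directly the case we need.

**Lemma 2.** *Assume (H2). For a suitable $\mathrm{Re}\,\lambda_s$, system (14) has a uniformly rotating solution with $|Z_0|=\sqrt3|Z_1|>0$ that is exponentially stable up to the common phase.*

*Proof.* Scale $Z$ so that $q=1+ib$. Put $l=\ln|Z_0Z_1|$, $w=\ln(Z_1/Z_0)=-s+i\psi$ and $\Sigma=|Z_0|^2+|Z_1|^2=2e^l\cosh s$. Then

$$l'=2\mathrm{Re}\,\lambda_s-\Sigma+2\mathrm{Re}(\lambda_c\cosh w),\qquad w'=q\Sigma\tanh s-2\lambda_c\sinh w .$$

Take $\tanh s=1/2$, which gives the ratio $\sqrt3$. As $\psi$ varies, $\sinh w$ traces an ellipse around 0. So some $\psi$ and $\Sigma>0$ give $w'=0$, and we choose $\mathrm{Re}\,\lambda_s$ so that $l'=0$.

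With $\delta=\beta-\gamma$ we have $\tan\psi=-\frac12\tan\delta$, and hence

$$C_1+iC_2:=\frac{2\lambda_c\cosh w}\Sigma=-\frac q4-\frac34\,\frac{\cos\delta}{\cos\beta}\,e^{i\gamma}.$$

The Jacobian in $(l,s,\psi)$ is

$$-\Sigma\begin{pmatrix}1&1&b/2\\1/2&1+C_1&C_2\\-b/2&-b-C_2&C_1\end{pmatrix}.$$

Let $a_1,a_2,a_3$ be the trace, the sum of principal $2\times2$ minors, and the determinant of the matrix in parentheses. With $x=-\cos\gamma\cos\delta/\cos\beta$,

$$a_1=\tfrac32(1+x),\qquad16a_2=\frac{1+3\cos^2\delta}{\cos^2\beta}+24x-4,\qquad16a_3=\frac{12\cos^2\delta+3x-1}{\cos^2\beta},$$

$$32(a_1a_2-a_3)=12(1+x)(6x-1)-(5-3x)\frac{3\cos^2\delta-1}{\cos^2\beta}.$$

By (H2), $0.2\le x\le0.43$, $0.17\le\cos^2\delta\le0.363$ and $\cos^{-2}\beta\le3.2$. Therefore $a_1,a_3>0$ and $32(a_1a_2-a_3)\ge2.88-1.27>0$. The Routh–Hurwitz criterion gives stability. ∎

**Proposition 1.** *Assume (H1)–(H3) and choose $\mu$ by Lemma 2. For small $\varepsilon$ there is a history on $t\le0$, with smooth positive periodic rates and $f=O(\varepsilon^4)$, that has the following property. Every continuation with $f=O(\varepsilon^4)$ on $[0,t_1]$ satisfies (3) within this interval, with $E^{(k)}$ and $r^{(k)}_\infty$ in place of $\overline E^{(k)}$ and $r^{(k)}$. The constants do not depend on $t_1$.*

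*Proof.* Let the solution of Lemma 2 have amplitudes $Z_k^*$ and frequency $\varpi$. Take (13) with $A_k=\varepsilon Z_k^*$ and frequency $\Omega+\varepsilon^2\varpi$. By (12) and (14), the first harmonic of $f$ vanishes at order $\varepsilon^3$. Since $D(3i\Omega)\ne0$, the third harmonic is cancelled by adding a term of order $\varepsilon^3$ to $n$. This is the history.

As long as $|y|\le4|Z_0^*|\varepsilon$, Lemma 1 shows that $Z$ solves (14) up to an error $O(\varepsilon)$. It starts within $O(\varepsilon)$ of the stable circle. A quadratic Lyapunov function in $(l,s,\psi)$ keeps it within $O(\varepsilon)$ of that circle, uniformly in time. Then (8) gives $|y|\le3|Z_0^*|\varepsilon$. By (6), the jumps of $y$ are $\alpha$ times those of $f$, hence $O(\varepsilon^4)$. So the assumed bound is never violated. The formulas for the fields and for $\dot\phi$ follow from (8) and (9).

The integral defining $r_\infty$ vanishes at $y=0$. It is Lipschitz in $\|y\|_t$, by the integration by parts used for (6). By (8) it equals $\chi_+\zeta+\chi_-\bar\zeta+O(\varepsilon^2)$ for constants $\chi_\pm$, where

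$$\chi_+=\nu\int_0^{\tau_+}e^{i(\Theta(s)-\Omega s)}\,\mathbb P(\tau>s)\,ds+\nu h_1\,\mathbb E\big[e^{i\Theta(\tau)}(e^{-(1+i\Omega)\tau}-1)\big].$$

The function $\Theta(s)-\Omega s$ is concave and vanishes at 0. Its initial slope is $2\pi\nu-\Omega$ and its final value is $2\pi-\Omega\tau_+$, so by (H3) its modulus is at most 1. Thus $\mathrm{Re}\,\chi_+\ge\cos1-\frac12>0$. Averaging over a period gives (3), with $\chi=|Z_1^*|\,\langle|\chi_+e^{i\phi}+\chi_-e^{-i\phi}|\rangle_\phi>0$. ∎

## 4 Diluted Networks

This section holds for all parameters with $0<\Delta<1$ and $g_s+g_c<1$. Vector norms are normalized, $\|x\|_p^p=N^{-1}\sum_j|x_j|^p$, and $J$ is the matrix with all entries $1/N$. The inputs in (1) are free terms plus $Be$, where $e_j=p*dM_j$ and

$$B=\begin{pmatrix}g_sW^{(0)}&g_cJW^{(1)}\\g_cJW^{(0)}&g_sW^{(1)}\end{pmatrix}.$$

As in [11], we compare the graph with the complete one through the $\infty\to1$ norm. Since firing rates are unbounded, we also need the spectral norm $\|B\|$.

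**Lemma 3.** *If $K\ge(1+\vartheta)K_c$, then w.h.p. $\|W^{(k)}-J\|_{2\to1}=o(1)$ and $\|B\|\le\theta$ for a constant $\theta<1$. If $K\ge(1+\vartheta)K_c/(1-\Delta)$ and $g_s+g_c<1-\Delta$, one can take $\theta<1-\Delta$.*

*Proof.* Bernstein's inequality and a union bound over the $4^N$ pairs of sign vectors give $\|W-J\|_{\infty\to1}\le4/\sqrt K+1/N$ w.h.p. Also $\mathbb E\|W\mathbf 1-\mathbf 1\|_2^2\le1/K+1/N^2\to0$. If $\|x\|_\infty\le1$, then $|(W-J)x|\le2+|W\mathbf 1-\mathbf 1|$ entrywise. Hence

$$\|(W-J)x\|_2^2\le2\|(W-J)x\|_1+\|W\mathbf 1-\mathbf 1\|_2\,\|(W-J)x\|_2 .$$

So $\|W-J\|_{\infty\to2}=o(1)$, and the first claim follows by duality.

The Krivelevich–Sudakov theorem [18] states that the largest adjacency eigenvalue is w.h.p. $(1+o(1))\max\{\sqrt{d_{\max}},K\}$ whenever this maximum diverges. Here $d_{\max}$ is the largest degree. Choose $\theta_1<1$ with $\theta_1(1+\vartheta)>1$, and put $m=(\theta_1K/g_s)^2$. The Chernoff bound gives

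$$\mathbb P(d_{\max}\ge m)\le N(eK/m)^m\le N^{1-\theta_1^2(1+\vartheta)^2+o(1)}\to0.$$

Hence $g_s\|W\|\le\max(\theta_1,g_s)+o(1)$.

Finally $\|WJ-J\|=\|JW-J\|=o(1)$. Up to $o(1)$, therefore, $B$ splits into a block of norm $g_s+g_c$ on the vectors constant in each population, and compressions of $g_sW^{(k)}$ on their complement. This bounds $\|B\|$. For the last claim, replace $\theta_1$ by $(1-\Delta)\theta_1$ in the definition of $m$. ∎

Fix a history with bounded rates. Weight each pair $(s,\xi)$ with $s\le0$ and $\xi<X(0,s)$ by $dM(s)\,dQ(\xi)$, and map it to the potential it produces at time 0. This gives a measure $\rho$ with bounded density and mass $1+\nu f(0)$, which we assume positive. The reference state consists of the normalized $\rho$ and the free field generated by the history.

**Proposition 2.** *Let $K\ge(1+\vartheta)K_c$. Start the network $\eta$-close to this reference state, and continue the history by $dM=N^{-1}\sum_jdM_j$. Then w.h.p., for $0\le t\le e^{c\sqrt N}$,*

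$$|f(t)|\le|f(0)|+C\eta^{1/4},\qquad|\overline E-E|\le C\eta,\qquad|r-r_\infty|\le C\eta^{1/4}\ \ (t\ge T_m).$$

*Here $C$ is independent of $\eta$, while $c>0$ may depend on it. In the second case of Lemma 3, the bounds hold up to time $e^{cN}$.*

*Proof.* **Bounded activity.** The balance of charge reads

$$(1-\xi)\,dM_j=(a-x_j+I_j)\,dt-dx_j .\tag{15}$$

Since $1-\xi\ge1-\Delta$, Gronwall's inequality shows that spike counts are finite on bounded intervals. Put $w_j=\alpha e^{-\alpha\cdot}*dM_j$, so that $e_j=\alpha e^{-\alpha\cdot}*w_j$. The potentials are bounded, so (15) gives

$$w_j(t)\le C+(\alpha e^{-\alpha\cdot}*I_j)(t)+\int_{(0,t]}\alpha e^{-\alpha(t-s)}\xi\,dM_j(s).\tag{16}$$

The last term is at most $\Delta w_j(t)$. If $\theta<1-\Delta$, this already yields $\sup_t\|w\|_2\le C$.

Otherwise let $\eta_0=(1-\theta)e^{-\alpha}/4$. For each integer $n\ge0$ let $\xi_1,\xi_2,\dots$ be the resets of neuron $j$ after time $n$, and set

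$$Y_{j,n}=\sup_{m\ge0}\big(|\xi_1+\dots+\xi_m|-\eta_0m\big).$$

For fixed $n$ these variables are independent. An exponential supermartingale gives $\mathbb P(Y>x)\le2e^{-2\eta_0x}$. So all of them are at most $\sqrt N$ outside probability $4Ne^{-2\eta_0\sqrt N}$, and

$$\mathbb E\exp\big(\eta_0Y^2\mathbf 1_{Y\le\sqrt N}/\sqrt N\big)\le1+C/\sqrt N.$$

By Markov's inequality and a union bound, w.h.p. $\|Y_{\cdot,n}\|_2\le C$ for all $n\le e^{c\sqrt N}$. Summation by parts on each unit time interval bounds the last term of (16) by

$$2\eta_0e^\alpha w_j(t)+2\alpha e^\alpha\sum_{n\le t}e^{-\alpha(t-n)}Y_{j,n}.$$

Hence $\frac{1-\theta}2\sup\|w\|_2\le C$ up to time $e^{c\sqrt N}$.

In both cases $I$ is bounded, and the spike counts in any window of length $T_m$ are bounded in $\|\cdot\|_2$. Lemma 3 then gives, for large $N$,

$$|\overline E-E|\le C\eta,\qquad N^{-1}\sum_j|I_j-I|\le C\eta .\tag{17}$$

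**Counting last spikes.** List the resets of a population in chronological order. They form an independent sequence with law $Q$. Apply the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound, with $c$ small compared with $\eta^2$. W.h.p., in every block of $m\le CN$ consecutive terms among the first $CNe^{cN}$, the number of terms below $x$ is within $\eta N$ of $mQ(x)$, for all $x$.

Let $X_j$ be (4) with $I_j$ in place of $I$. A spike of neuron $j$ at time $s$ is its last one up to $t$ exactly when $\xi<X_j(t,s)$. By (17), all but $C\sqrt\eta N$ neurons satisfy $|X_j-X|\le\sqrt\eta$ throughout $s\in[\max(0,t-T_m),t]$. By Cauchy–Schwarz, the remaining neurons emit at most $C\eta^{1/4}N$ spikes in this window.

Cut the window into $O(\eta^{-1/2})$ intervals of length at most $\sqrt\eta$. On each interval $X(t,\cdot)$ varies by $O(\sqrt\eta)$, and the resets form a block as above. Summing over the intervals gives, for $g=1$ or $g=e^{i\Theta}$,

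$$\frac1N\sum_{j:\,M_j(t)>0}g\big(t-t_j^{\rm last}\big)=\int_{(0,t]}g(t-s)P(t,s)\,dM(s)+O(\eta^{1/4}).\tag{18}$$

For $t\ge T_m$ all neurons have fired, so (18) proves the claim on $r$.

The neurons that have not yet fired are those with $x_j(0)<X_j(t,0)$. Their fraction is $\rho\{x<X(t,0)\}/(1+\nu f(0))+O(\sqrt\eta)$, and $\rho\{x<X(t,0)\}=\int_{s\le0}P(t,s)\,dM(s)$. Adding this fraction to (18) with $g=1$ proves the claim on $f$. ∎

Choose $\eta$ with $C\eta^{1/4}\le\varepsilon^4$. Propositions 1 and 2 then give part (i) of the theorem, provided (H1)–(H3) hold and $g_s+g_c<1-\Delta$.

*Proof of part (ii).* Choose $\theta>1$ with $\theta(1-\vartheta)<1$, and let $m=\lceil(\theta K/g_s)^2\rceil$. Split a population into halves. The vertices of the first half have, independently, exactly $m$ neighbours in the second half with probability at least

$$(K/3m)^me^{-K}\ge N^{-\theta^2(1-\vartheta)^2-o(1)}.$$

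So w.h.p. the graph contains a star with $m$ leaves, whose largest eigenvalue is $\sqrt m$. Thus $g_sW$ has a nonnegative eigenvector $(b_j)$, with $\sum_jb_j=1$ and eigenvalue at least $\theta$.

Take $0<\eta_0<\theta-1$. W.h.p. $Y_{j,0}\le C\ln N$ for all $j$. Integrating (15) gives

$$(1+\eta_0)M_j(t)\ge(a-1)t-2-C\ln N+g_s\sum_iW_{ji}\,(p*M_i)(t).$$

For a suitable $t_0=O(\ln N)$, the function $V(t)=\sum_jb_jM_j(t_0+t)$ therefore satisfies

$$V(t)\ge1+\theta'\int_0^tp(s)V(t-s)\,ds,\qquad\theta'=\frac\theta{1+\eta_0}>1 .$$

The solution of the corresponding equation grows like $e^{\alpha(\sqrt{\theta'}-1)t}$, as its Laplace transform shows, and $V$ dominates it. Since $M(t_0+t)\ge V(t)/N$, the claim follows. ∎

## 5 Noisy Dynamics

It remains to verify (H1)–(H3). Write

$$\Phi(\lambda)=\lambda D(\lambda)=1-L(\lambda)-R(\lambda),\qquad R(\lambda)=\lambda h(\lambda)\big(1-L(\lambda+1)\big).$$

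**Case (A).** The idea is that a slowly firing neuron has nearly regular intervals even when its reset is very noisy. Fix $\Delta\in(0,1)$ and let $u\to0$. Then $\bar\tau=\mathbb E\tau\to\infty$. The variable $\tau-\bar\tau$ has density proportional to $e^x$ on an interval whose length tends to $\ln\frac{1+\Delta}{1-\Delta}$, and its variance tends to some $s_0^2>0$. Put

$$\omega=2\pi/\bar\tau,\qquad\alpha=\omega/5,\qquad\kappa=\tilde\kappa\omega,\qquad H_m=(1+5im)^{-2},$$

with $\tilde\kappa>0$ bounded.

In $\mathrm{Re}\,\lambda\ge0$ we have $|R|\le2\kappa\alpha=O(\omega^2)$, so a zero of $\Phi$ there has $L=1+O(\omega^2)$. Since $|L|\le e^{-\tau_-\mathrm{Re}\lambda}$, its real part is $O(\omega^3)$. The explicit density gives $|L(ix)|\le1-c\min(x^2,1)$ uniformly in small $u$, so its imaginary part is $O(\omega)$. It follows that $e^{-\lambda\bar\tau}=1+O(\omega^2)$. Thus $\lambda=im\omega+\omega^3\Lambda$, with the integer $m$ and the number $\Lambda$ bounded.

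For each $m$, locally uniformly in complex $(\Lambda,\tilde\kappa)$,

$$\omega^{-2}\Phi(im\omega+\omega^3\Lambda)\longrightarrow2\pi\Lambda+\tfrac12m^2s_0^2-im\tilde\kappa H_m .\tag{19}$$

By Hurwitz's theorem there is exactly one zero $\Lambda_m$ for each $m$. It is simple, and

$$2\pi\,\mathrm{Re}\,\Lambda_m\longrightarrow m^2\Big(\frac{10\tilde\kappa}{(1+25m^2)^2}-\frac{s_0^2}2\Big),$$

together with the derivative in $\tilde\kappa$. The zero with $m=0$ is $\lambda=0$, which is not a zero of $D$. The pair $m=\pm1$ crosses the axis transversally at a value $\tilde\kappa\to33.8\,s_0^2$. At this value all zeros with $|m|\ge2$ have negative real part. This proves (H1) for small $u$.

At the crossing, (19) gives

$$D'(i\Omega)\sim\frac{\bar\tau}{i\omega},\qquad D(2i\Omega)\sim\kappa\,(H_1+i\,\mathrm{Im}H_1-H_2).$$

Moreover $h_m\sim\kappa H_m$, $S(i\Omega)\sim\kappa H_1$, $G_1\to-1$ and $n_0\to0$, while $G_2$ and $G_3$ stay bounded. Hence $n_2\sim h_1/D(2i\Omega)$ and $\Gamma\sim-\kappa(\bar H_1+H_2)n_2$. With $H_1=-(24+10i)/676$ and $H_2=-(99+20i)/10201$, we obtain

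$$\gamma\to\arg(iH_1)\approx-67.4^\circ,\qquad\beta-\gamma\to\arg\frac{-(\bar H_1+H_2)}{H_1+i\,\mathrm{Im}H_1-H_2}\approx117.2^\circ .$$

So $\beta$ tends to about $49.8^\circ$, and (H2) holds for small $u$. The three quantities in (H3) tend to zero, as does the coupling $\kappa u\bar\tau$. Fixing a small $u$ proves case (A).

**Case (B).** Take $u=1/2$, $\kappa=2/5$ and $\alpha=9$, with $\Delta$ as the crossing parameter. Then $a=1.3$ for every $\varepsilon$, and

$$L(\lambda)=\mathbb E(3-2\xi)^{-\lambda}=\frac{(3+2\Delta)^{1-\lambda}-(3-2\Delta)^{1-\lambda}}{4\Delta(1-\lambda)} .\tag{20}$$

The Appendix shows that $\Phi(i\Omega)=0$ at a point $(\Omega,\Delta)$ within $6\cdot10^{-4}$ of $(5.56,0.198)$. It also verifies transversality, (H2), (H3) and the value of $g_s$. We show here that $\Phi$ has no other zeros in $\mathrm{Re}\,\lambda\ge0$ than $0$ and $\pm i\Omega$, and that these are simple.

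Let $T\in(1.089,1.090)$ and $\ell\in(0.132,0.134)$ be the midpoint and half-length of $[\tau_-,\tau_+]$. Then

$$L(\lambda)=e^{-\lambda T}\,\frac{\ell}{\sinh\ell}\,\frac{\sinh w}{w},\qquad w=(1-\lambda)\ell .$$

Since $0.33<L(1)<0.336$, we have $|R|\le0.535\,|1+\lambda/9|^{-2}$ in the half-plane. A zero therefore has $|L|\ge0.465$, which forces $\mathrm{Re}\,\lambda<1$ because $\tau_->0.95$. If in addition $|\mathrm{Im}\,\lambda|\ge10.5$, then $|L|\le\cosh\ell/(10.5\,\ell)<0.73$, whereas $|1-R|>0.77$. So all zeros lie in the rectangle $0\le\mathrm{Re}\,\lambda\le1$, $|\mathrm{Im}\,\lambda|\le10.5$.

In this rectangle $|w|<1.42$. The Taylor series then give $|\sinh w/w-1|<0.38$ and $|\coth w-1/w|<0.56$. The zeros of $\Phi$ are the points where

$$\Psi(\lambda)=\lambda T-\ln\frac{\ell\sinh w}{w\sinh\ell}+\ln(1-R)$$

lies in $2\pi i\mathbb Z$. Since $|\mathrm{Im}\,\Psi|\le11.45+\arcsin0.38+\arcsin0.535<4\pi$, only three values can occur.

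Next write $R=\kappa(1+\lambda/9)^{-2}[1-L(\lambda+1)-S(\lambda+1)]$. The bracket equals $\lambda S(\lambda+1)$ and has modulus at most $1.336$. Both $L$ and $S$ are Laplace transforms of positive measures. So the derivative of the bracket is largest in modulus at $\lambda=0$, where it equals $S(1)<0.67$. Thus $|R'|\le0.4\,(0.67+\frac29\cdot1.336)<0.39$, and

$$\mathrm{Re}\,\Psi'\ge1.089-0.134\cdot0.56-0.39/0.465>0 .$$

The rectangle is convex, so $\Psi$ is injective on it. Hence $\Phi$ has at most three zeros there, all simple. This proves (H1) and completes the proof of the theorem. ∎

## 6 Discussion

The values of 80% dilution and 8% noise observed in [7] are not limits of the model. The range of noise in case (A) is the largest possible, since at $\Delta=1$ the reset interval reaches the threshold. The critical dilution of the chimeras constructed here is $1-(1+o(1))K_c/N$. Proposition 2 also covers the couplings used in [7], and shows that in the presence of noise no fixed dilution $d<1$ changes the limiting population equation.

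The threshold comes from the best connected neurons. Below $K_c$, one of them and its neighbours form an excitatory loop with gain above one. This has no counterpart for Kuramoto oscillators, whose interaction is bounded and for which any diverging degree suffices [11].

Our proof of persistence uses the graph only through $\|B\|$ and the bound $\|W-J\|_{2\to1}\le\eta$. It therefore also gives a lifetime $e^{cN}$ on $K$-regular graphs whose nontrivial eigenvalues are at most $\eta K$ in modulus. For these a large fixed degree is enough, in line with the numerical finding that finite connectivity sustains collective motion [19].

The result has limitations. The couplings are chosen near the onset of oscillations and differ from those simulated in [7]. We give no explicit bounds on $\varepsilon$ or on the required $N$. Since $K_c$ grows very slowly, at sizes accessible to simulation it is smaller than the degree needed to suppress input fluctuations. We have not treated the case $\Delta=0$, chimeras with one fully synchronized population, or the passage from collective chaos to a chimera reported in [7].

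## Appendix: The bifurcation point for $a=1.3$, $\alpha=9$

At $\lambda=5.56i$ and $\Delta=0.198$, formula (20) and the definition of $h$ give the following rounded values.

| Quantity | Value | Quantity | Value |
|---|---|---|---|
| $L(\lambda)$ | $0.89554+0.17212i$ | $L(2\lambda)$ | $0.6298+0.2445i$ |
| $L(\lambda+1)$ | $0.29803+0.06783i$ | $L(2\lambda+1)$ | $0.2038+0.0978i$ |
| $L(\lambda+2)$ | $0.0997+0.0263i$ | $L(2\lambda+2)$ | $0.0661+0.0383i$ |
| $L(\lambda+3)$ | $0.0335+0.0101i$ | $L(1),\ L(2)$ | $0.3353,\ 0.1131$ |
| $\lambda h(\lambda)$ | $0.17061-0.22821i$ | $S(0)=1/\nu$ | $1.0957$ |
| $h_1$ | $-0.04105-0.03069i$ | $h_2$ | $-0.01408+0.00170i$ |

At this point $|\Phi|<4.5\cdot10^{-4}$. Differentiating the same formulas gives, to three decimals,

$$\partial_\lambda\Phi=0.921+0.179i,\qquad\partial_\Delta\Phi=0.849+0.124i .$$

The real Jacobian $\mathcal J$ of $(\Omega,\Delta)\mapsto\Phi(i\Omega)$ thus has smallest singular value above $0.8$.

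Consider the disc of radius $6\cdot10^{-4}$ about $(5.56,0.198)$. Write $\xi=\Delta\xi'$ with $\xi'$ uniform on $[-1,1]$, and differentiate (20) under the expectation. Using $3-2\xi>2.6$ and $\tau<1.23$, we get $|\partial_\lambda^2\Phi|,|\partial_\lambda\partial_\Delta\Phi|\le5$ and $|\partial_\Delta^2\Phi|\le10$ on the disc. So the Jacobian varies by less than $0.01$ there. The map $(\Omega,\Delta)\mapsto(\Omega,\Delta)-\mathcal J^{-1}\Phi$ is then a contraction of the disc into itself, and its fixed point is the required zero. The crossing is transversal because $\mathrm{Re}(\partial_\Delta\Phi/\partial_\lambda\Phi)>0.8$.

The table gives

$$D(0)=0.830,\quad D(2\lambda)=-0.01095-0.03602i,\quad n_0=-0.0686,\quad n_2=0.839-0.388i .$$

The three terms of (7) are

$$\Gamma=(0.0375-0.0395i)+(-0.0028+0.0233i)+(-0.0022-0.0002i)=0.0325-0.0164i .$$

We now pass from the centre of the disc to the exact zero. The same differentiation shows that $L(im\Omega+j)$ changes by at most $0.0015\max(m,1)$ and $S(0)$ by at most $0.0015$. The values $h_1,h_2$ change by at most $0.03\%$. Including rounding, the resulting errors are at most $0.0005$ in $n_0$, $0.015$ in $n_2$, $0.0012$ in $\Gamma$ and $0.005$ in $\partial_\lambda\Phi$. Therefore

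$$\beta=\arg\frac{i\Gamma}{\partial_\lambda\Phi}=52.2^\circ\pm2.5^\circ,\qquad\gamma=\arg\frac{1-L(i\Omega)}{\partial_\lambda\Phi}=-69.8^\circ\pm0.9^\circ,$$

which proves (H2). The three quantities in (H3) are below $0.3$, $0.6$ and $0.05$. Finally $\kappa u/\nu\in(0.2188,0.2195)$. For small $\varepsilon$ this gives the stated range of $g_s$, and $g_s+g_c<1-\Delta$.

## References

1. D. M. Abrams, R. Mirollo, S. H. Strogatz, D. A. Wiley, Phys. Rev. Lett. 101, 084103 (2008).
2. S. Olmi, A. Politi, A. Torcini, Europhys. Lett. 92, 60007 (2010).
3. C. van Vreeswijk, Phys. Rev. E 54, 5522 (1996).
4. I. Ratas, K. Pyragas, *Symmetry breaking in two interacting populations of quadratic integrate-and-fire neurons*, arXiv:1705.06490.
5. P. Clusella, B. Pietras, E. Montbrió, *Kuramoto model for populations of quadratic integrate-and-fire neurons with chemical and electrical coupling*, arXiv:2110.07665.
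6. C. R. Laing, K. Rajendran, I. G. Kevrekidis, Chaos 22, 013132 (2012).
7. S. Olmi, A. Torcini, *Chimera states in pulse coupled neural networks: the influence of dilution and noise*, arXiv:1606.08618; in *Nonlinear Dynamics in Computational Neuroscience* (Springer, 2019).
8. P.-E. Jabin, D. Zhou, *The mean-field limit of sparse networks of integrate and fire neurons*, arXiv:2309.04046.
9. T. Song, *Order-sensitive fast-synapse limits in sparse excitatory-inhibitory threshold-reset networks*, arXiv:2608.16701.
10. Q. Cormier, E. Tanré, R. Veltz, *Hopf bifurcation in a mean-field model of spiking neurons*, arXiv:2008.11116.
11. F. Coppini, *Long time dynamics for interacting oscillators on graphs*, arXiv:1908.01520.
12. Z. Agathe-Nerine, *Long-term stability of interacting Hawkes processes on random graphs*, arXiv:2207.13942.
13. W. Gerstner, Neural Comput. 12, 43 (2000).
14. L. F. Abbott, C. van Vreeswijk, Phys. Rev. E 48, 1483 (1993).
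15. N. Brunel, V. Hakim, Neural Comput. 11, 1621 (1999).
16. D. G. Aronson, G. B. Ermentrout, N. Kopell, Physica D 41, 403 (1990).
17. A. Röhm, K. Lüdge, I. Schneider, *Bistability in two simple symmetrically coupled oscillators with symmetry-broken amplitude- and phase-locking*, arXiv:1712.01610.
18. M. Krivelevich, B. Sudakov, Combin. Probab. Comput. 12, 61 (2003).
19. S. Luccioli, S. Olmi, A. Politi, A. Torcini, Phys. Rev. Lett. 109, 138103 (2012).
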